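\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\p}{\mathfrak{p}}

\title{An elementary proof of Tsujie's counterexample to Terao's conjecture over $\F_{121}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove, without a computer, that Tsujie's two arrangements of $27$ planes over $\F_{121}$ have isomorphic intersection lattices and that exactly one of them is free.
\end{abstract}

\section{Introduction}

Consider an arrangement $\A$ of finitely many linear hyperplanes $H=\{\alpha_H=0\}$ in $\K^{\ell}$, where $\K$ is a field, and put $S=\K[x_1,\dots,x_\ell]$.
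A $\K$-derivation $\theta$ of $S$ is \emph{tangent} to $H$ if $\alpha_H$ divides $\theta(\alpha_H)$, and it has degree $d$ if all $\theta(x_i)$ are forms of degree $d$.
The derivations tangent to every $H\in\A$ form an $S$-module $D(\A)$, which contains the Euler derivation $\theta_E=\sum x_i\partial_{x_i}$.
If this module has a homogeneous basis, then $\A$ is called \emph{free}, and the degrees of the basis elements are its \emph{exponents}.
We write $L(\A)$ for the lattice of intersections of members of $\A$.

\begin{conjecture}[Terao, see {\cite[Conjecture 4.138]{OT}}]\label{conj}
For arrangements $\A$ over a fixed field $\K$, freeness depends only on the isomorphism class of $L(\A)$.
\end{conjecture}

Barakat and K\"uhne \cite{BK} proved this over all fields for up to $14$ hyperplanes in rank $3$.
Ziegler \cite[Example 4.1]{Zi} used a Frobenius derivation to show that it fails if the field is allowed to vary.
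Recently Tsujie \cite{Ts} disproved it for $\K=\F_{121}$.
His arrangements $\A_{\p_1}$ and $\A_{\p_2}$ are the reductions of one arrangement over a cubic ring at the two primes above $11$.
In \cite{Ts}, the freeness of one, the non-freeness of the other and the isomorphism of their lattices are all verified with SageMath.

In this article, we view the arrangements as $27$ lines in the projective plane and replace these three computations with the following observations.
\begin{itemize}
\item Both arrangements have a symmetry group of order $12$.
The group produces $48$ multiple points from a few incidences, and a dimension count then gives two derivations of degree $13$.
\item For $\A_{\p_2}$, one auxiliary line excludes derivations of degree at most $11$, other than multiples of $\theta_E$, and the symmetry excludes degree $12$.
Hence $\A_{\p_2}$ is free.
\item There is no need to search for further concurrences.
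They are ruled out by freeness for $\A_{\p_2}$, and by four rational points of the complement for $\A_{\p_1}$.
\end{itemize}
Non-freeness then follows by Ziegler's argument, which is also recalled in \cite{Ts}.
The other tools have precedents too.
Yoshinaga \cite{Yo} related freeness to rational points of the complement.
Bounding degrees of derivations by counting points on a line is a method found in \cite{Ab,ADS}.
Our parity argument is a simple case of the decomposition of derivations under Kummer covers in \cite[Section 3]{AGLM} and \cite[Proposition 3.1]{AAS}.

We obtain Tsujie's theorem in the following form.

\begin{theorem}[Tsujie \cite{Ts}]\label{main}
Over $\F_{121}$, the arrangement $\A_{\p_2}$ is free with exponents $(1,13,13)$, the arrangement $\A_{\p_1}$ is not free, and $L(\A_{\p_1})\simeq L(\A_{\p_2})$.
Thus Conjecture~\ref{conj} is false for $\K=\F_{121}$.
\end{theorem}

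\section{Construction}

Let $\K=\F_{121}=\F_{11}(s)$, where $s^2+4s+9=0$, and let $t\in\{5,s\}$.
Both values satisfy $t^3=t^2+1$.
Let $\A_t$ be the arrangement defined by the $27$ forms
\begin{equation}\label{forms}
\begin{array}{lll}
x, & y, & z,\\
x-y, & y-z, & -tx+z,\\
x-z, & -tx+y, & -ty+z,\\
x-y+z, & tx+y-z, & -tx+ty+z,\\
x-t^2y+z, & tx+y-t^2z, & -t^3x+ty+z,\\
x-t^2y+t^2z,\quad & t^3x+y-t^2z, & -t^3x+t^3y+z,\\
x+ty-tz, & -t^2x+y+tz, & t^2x-t^2y+z,\\
x+ty-t^3z, & -t^4x+y+tz, & t^2x-t^4y+z,\\
x+t^3y-t^3z, & -t^4x+y+t^3z,\quad & t^4x-t^4y+z.
\end{array}
\end{equation}
The arrangements of \cite{Ts} are $\A_{\p_1}=\A_5$ and $\A_{\p_2}=\A_s$.

Put $\mu=t^2+t^3=2t^2+1$, $\tau=t^7$ and $\nu=\tau/\mu$.
From
\[
t^4=t^2+t+1,\quad t^5=2t^2+t+1,\quad t^6=3t^2+t+2,\quad t^7=4t^2+2t+3
\]
we get
\begin{equation}\label{id}
\begin{aligned}
\mu-1&=2t^2, &\qquad \mu-\tau&=-2t^4, &\qquad \mu^2-\tau&=2t^5,\\
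\mu+1&=2t^3, & \mu+\tau&=2t^6, & \mu^2+\tau&=2t^8.
\end{aligned}
\end{equation}
The triple $(\mu,\tau,\nu)$ equals $(7,3,2)$ for $t=5$ and $(3s+5,\,8s,\,9s+9)$ for $t=s$.
Also, $5^{12}=3$ and $s^{12}=8^2=9$ have multiplicative order $5$.
So in both cases
\begin{equation}\label{distinct}
\pm1,\ \pm\mu,\ \pm\tau,\ \pm\nu\ \text{ are distinct,}\qquad\text{and}\qquad t^k=\pm1\ \text{ implies }\ 5\mid k.
\end{equation}

The symmetry appears when we use the seventh row of \eqref{forms} as coordinates.
Put
\[
X=x+ty-tz,\qquad Y=t^2(-t^2x+y+tz),\qquad Z=t^4(t^2x-t^2y+z),
\]
and write $[a,b]$ for the line $aX+bY+Z=0$.

\begin{lemma}\label{sym}
The forms $X,Y,Z$ are linearly independent.
The arrangement $\A_t$ consists of the three axes $X=0$, $Y=0$, $Z=0$ and the following $24$ distinct lines, with independent signs:
\begin{align*}
\text{type I:}&\qquad [\pm1,\pm1],\quad [\pm\tau,\pm1],\quad [\pm\tau,\pm\tau];\\
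\text{type II:}&\qquad [\pm\mu,\pm1],\quad [\pm\tau,\pm\mu],\quad [\pm\nu,\pm\nu].
\end{align*}
\end{lemma}

\begin{proof}
We have $Y+Z=\mu(x-ty+tz)$ and $Y-Z=-\tau x+(2\mu+t)y-tz$.
Hence
\begin{align*}
X+Y+Z&=2t^3(x-y+z), & \mu X+Y+Z&=2\mu x,\\
X-Y-Z&=-2t^2(x-t^2y+t^2z), & \mu X-Y-Z&=2\mu t(y-z),\\
X+Y-Z&=-2t(t^4x-t^4y+z), & \mu X+Y-Z&=-2t^4(x-t^2y+z),\\
X-Y+Z&=-2\mu(-tx+y), & \mu X-Y+Z&=-2t^2(-t^4x+y+tz).
\end{align*}
The right-hand sides span all linear forms, and they give one line from each row of \eqref{forms} except the seventh.
The substitution $(x,y,z)\mapsto(y,z,tx)$ permutes the three lines of each row cyclically.
It sends $(X,Y,Z)$ to $t^{-2}(Y,Z,\tau X)$, and therefore $[a,b]$ to $[\tau/b,a/b]$.
Applying it once and twice to $[\pm1,\pm1]$ and $[\pm\mu,\pm1]$ gives the list.
The lines are distinct by \eqref{distinct}.
\end{proof}

We match the lines of $\A_5$ with those of $\A_s$ by means of this list.
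The sign changes of $X,Y,Z$ and the map $\sigma(X:Y:Z)=(Y:Z:\tau X)$ generate a group $G$ of $12$ projective transformations.
It permutes the list in the same way for both values of $t$, and it is simply transitive on the lines of type I.

\begin{lemma}\label{blocks}
There are $48$ subsets of the list, called \emph{blocks} and independent of $t$, with the following properties.
\begin{enumerate}
\item The lines of each block pass through a point, and these $48$ points are distinct.
\item There are $6$ blocks of size $7$, $12$ of size $4$ and $30$ of size $3$. Thus $\sum_{B}\binom{|B|-1}{2}=156$.
\item Each line of type I belongs to exactly five blocks, of sizes $7,7,4,3,3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lines $[a,b]$ and $[-a,-b]$ meet the axis $Z=0$ at $(1:-a/b:0)$.
Up to sign, the ratios $a/b$ are $1,\tau,1$ for type I and $\mu,\nu,1$ for type II.
Counting the axis, we obtain a block of size $7$ at each of $(1:\pm1:0)$, and a block of size $3$ at each of $(1:\pm\tau:0)$, $(1:\pm\mu:0)$, $(1:\pm\nu:0)$.
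These points are distinct by \eqref{distinct}, and none lies on another axis.
Transporting them by $\sigma$ gives in all $6$ blocks of size $7$ and $18$ of size $3$.
Each line of type I belongs to three of them, of sizes $7,3,7$.

By direct substitution,
\begin{align*}
(1:t^2:t^3)&\quad\text{lies on}\quad [-1,-1],\ [-\mu,1],\ [-\tau,\mu],\ [\nu,-\nu],\\
(1:t^3:t^2)&\quad\text{lies on}\quad [1,-1],\ [-\mu,1],\ [\tau,-\mu].
\end{align*}
The remaining blocks are the $G$-translates of these two sets of lines.
Their points are $(1:\pm t^i:\pm t^j)$, where $(i,j)$ runs through
\[
(2,3),\ (1,5),\ (4,6)\qquad\text{and}\qquad(3,2),\ (-1,4),\ (5,8).
\]
The six pairs differ modulo $5$, so by \eqref{distinct} these are $24$ distinct points off the axes.
Each of the two sets contains exactly one line of type I.
Hence each line of type I belongs to exactly one translate of each set.
\end{proof}

\section{Verification}

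Let $m_p$ be the number of lines of $\A_t$ through an intersection point $p$, and put $\delta_t=\sum_p\binom{m_p-1}{2}$.
Since $\sum_p\binom{m_p}{2}=\binom{27}{2}$, we have
\begin{equation}\label{pairs}
\sum_p(m_p-1)=351-\delta_t.
\end{equation}
Lemma~\ref{blocks} gives $\delta_t\ge156$.
If equality holds, then the blocks are exactly the maximal sets of three or more concurrent lines, and so they determine $L(\A_t)$.

We use two classical results, valid for an arrangement $\A$ in $\K^3$ over any field.
\begin{itemize}
\item \emph{Saito's criterion} \cite[Theorem 4.23]{OT}.
Three homogeneous elements of $D(\A)$ form a basis if they are independent over $S$ and their degrees add up to $|\A|$.
\item \emph{Terao's factorization theorem} \cite[Theorem 4.137]{OT}, \cite{Te83}.
If $\A$ is free with exponents $(d_1,d_2,d_3)$, then the Poincar\'e polynomial of $L(\A)$ is $\prod_i(1+d_iT)$.
In particular, $\sum_p(m_p-1)=d_1d_2+d_1d_3+d_2d_3$.
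\end{itemize}
We also need a local form of Terao's divisibility lemma \cite{Te80}.

\begin{lemma}\label{local}
Let $p$ be a point of a line $H=\{\alpha=0\}$.
If a homogeneous derivation $\theta$ is tangent to $j\ge1$ lines through $p$ other than $H$, then $\theta(\alpha)|_H$ vanishes at $p$ to order at least $j-1$.
\end{lemma}

\begin{proof}
Write the $j$ lines as $\beta-c_i\alpha=0$.
Each $\beta-c_i\alpha$ divides
\[
\alpha\,\theta(\beta-c_i\alpha)-(\beta-c_i\alpha)\,\theta(\alpha)=\alpha\,\theta(\beta)-\beta\,\theta(\alpha),
\]
and so does their product.
Setting $\alpha=0$, we see that $\beta^j$ divides $\beta\,\theta(\alpha)$ on $H$.
\end{proof}

Put $D_0(\A_t)=\{\theta\in D(\A_t)\mid\theta(Z)=0\}$, so that $D(\A_t)=S\theta_E\oplus D_0(\A_t)$.

\begin{lemma}\label{exist}
The degree $13$ part of $D_0(\A_t)$ has dimension at least $2$.
\end{lemma}

\begin{proof}
Order the lines as $H_1,\dots,H_{27}$, with the twelve lines of type I last.
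Let $e_k$ be the sum of $\max(j_B-1,0)$ over the blocks $B$ containing $H_k$, where $j_B$ is the number of lines of $B$ that precede $H_k$.
A block $B$ contributes $\binom{|B|-1}{2}$ to $\sum_k e_k$, so $\sum_k e_k=156$.
Moreover, $e_k\le14$ for all $k$.
Indeed, for $k\le15$ we have $e_k\le k-1$, since two blocks share at most one line.
For $k>15$, Lemma~\ref{blocks} gives $e_k\le5+5+2+1+1$.

Let $\theta$ have degree $13$ and be tangent to $H_1,\dots,H_{k-1}$.
By Lemma~\ref{local}, the binary form $\theta(\alpha_{H_k})|_{H_k}$ has $e_k$ prescribed zeros, counted with multiplicity.
So it lies in a fixed space of dimension $14-e_k$, and tangency to $H_k$ imposes at most $14-e_k$ further linear conditions.
The degree $13$ part of $D(\A_t)$ therefore has dimension at least
\[
3\binom{15}{2}-(27\cdot14-156)=93.
\]
That of $S\theta_E$ has dimension $\binom{14}{2}=91$.
\end{proof}

The two values of $t$ now part ways, because the next proof needs $13$ intersection points on a line, while a line over $\F_{11}$ has only $12$ rational points.

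\begin{lemma}\label{vanish}
The module $D_0(\A_s)$ has no nonzero element of degree less than $13$.
\end{lemma}

\begin{proof}
Let $\theta=uX\partial_X+vY\partial_Y$ be a nonzero element of the least degree $r$, and suppose that $r\le12$.
The three sign changes are commuting involutions of $D_0(\A_s)$, so we may choose $\theta$ to be a common eigenvector.
Then, in each variable, $u$ and $v$ are both even or both odd.
If they were odd in some variable, dividing them by it would give an element of $D_0(\A_s)$ of smaller degree.
Thus they are even in all three variables.
Hence $r$ is odd, and $r\le11$.

Let $M$ be the line $[\mu,\mu]$, with equation $\alpha=\mu X+\mu Y+Z$.
It is not in $\A_s$, by \eqref{distinct}.
Take $-Y/X$ as a coordinate on $M$.
The axes meet $M$ at $\infty,0,1$, and $[a,b]$ meets it at $(\mu-a)/(\mu-b)$.
We read off these values from \eqref{id}:
\[
\begin{array}{c|cccc}
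(a,b) & [a,b] & [a,-b] & [-a,b] & [-a,-b]\\ \hline
(1,1) & 1 & s^{-1} & s & 1\\
(\tau,1) & -s^2 & -s & s^4 & s^3\\
(\tau,\tau) & 1 & -s^{-2} & -s^2 & 1\\
(\mu,1) & 0 & 0 & 1+s & 1+s^{-1}\\
(\tau,\mu) & \infty & -s^4/\mu & \infty & s^6/\mu\\
(\nu,\nu) & 1 & s^{-3} & s^3 & 1
\end{array}
\]
Only $15$ different expressions occur.
On the other hand, the ten values
\begin{gather*}
s,\quad -s,\quad 1+s,\quad s^{-1}=6s+2,\quad 1+s^{-1}=6s+3,\quad -s^2=4s+9,\\
-s^{-2}=10s+1,\quad s^3=7s+3,\quad s^{-3}=5s+10,\quad s^4=8s+3
\end{gather*}
differ from each other and from $0,1,\infty$.
So $\A_s$ meets $M$ in $n$ points, where $13\le n\le15$.

By Lemma~\ref{local}, the form $\theta(\alpha)|_M$ has at least $27-n\ge12>r$ zeros, counted with multiplicity, so it is zero.
Let $p$ be one of the $n-1$ intersection points on $M$ with $Z\ne0$, and let $H\in\A_s$ pass through $p$.
The forms $\alpha,\alpha_H,Z$ are linearly independent, and $\theta(\alpha),\theta(\alpha_H),\theta(Z)$ all vanish at $p$.
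Hence all coefficients of $\theta$ vanish at $p$.
Since $n-1\ge12>r$, they vanish identically on $M$.
Then $\theta/\alpha$ is an element of $D_0(\A_s)$ of degree $r-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Freeness of $\A_s$.}
By Lemma~\ref{exist}, there are $\theta_1,\theta_2\in D_0(\A_s)$ of degree $13$ that are independent over $\K$.
Suppose that they are dependent over $S$.
Then $\theta_1=f_1\eta$ and $\theta_2=f_2\eta$ for a derivation $\eta$ and coprime forms $f_1,f_2$ of positive degree.
Each $\alpha_H$ divides both $f_1\eta(\alpha_H)$ and $f_2\eta(\alpha_H)$, and hence divides $\eta(\alpha_H)$.
So $\eta\in D_0(\A_s)$, contrary to Lemma~\ref{vanish}.
Thus $\theta_E,\theta_1,\theta_2$ are independent over $S$, and they form a basis by Saito's criterion.

\emph{The lattices.}
It suffices to show that $\delta_s=\delta_5=156$.
The factorization theorem and \eqref{pairs} give $351-\delta_s=13+13+169$, so $\delta_s=156$.

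For $t=5$, all lines and intersection points are defined over $\F_{11}$.
Here $\tau=3$, so $\sigma$ fixes $(1:-2:4)$, and the four points $(1:\pm2:\pm4)$ form a $G$-orbit.
They avoid the axes and the lines $[\pm1,\pm1]$, $[\pm7,\pm1]$, since none of $1\pm2\pm4$ and $7\pm2\pm4$ is divisible by $11$.
By symmetry they avoid every line of $\A_5$.
The projective plane over $\F_{11}$ has $133$ points, and each line has $12$.
Counting the points covered by $\A_5$, we find
\[
133-4\ \ge\ 27\cdot12-\sum_p(m_p-1)\ =\ \delta_5-27.
\]
Thus $\delta_5\le156$, and equality holds.

\emph{Non-freeness of $\A_5$.}
Suppose that $\A_5$ is free over $\F_{121}$.
It has the same lattice as $\A_s$, so its exponents are $(1,13,13)$ by the factorization theorem.
Then $D(\A_5)$ agrees with $S\theta_E$ in degrees below $13$.
But $x^{11}\partial_x+y^{11}\partial_y+z^{11}\partial_z$ lies outside $S\theta_E$, and it lies in $D(\A_5)$ because it maps every linear form over $\F_{11}$ to its eleventh power.
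This contradiction completes the proof.
\end{proof}

\begin{remark}
The proof also covers the arrangement of \cite{Ts} in characteristic zero, where $t$ is the real root $\psi$ of $t^3=t^2+1$.
The identities in $t$, including the table, use only this equation.
The expressions that we showed to be distinct for $t=s$ are distinct for $t=\psi$, by reduction along $\psi\mapsto s$.
So this arrangement is free with exponents $(1,13,13)$, and it has the same lattice as $\A_{\p_1}$ and $\A_{\p_2}$.
\end{remark}

\section*{AI Disclosure}
This article was written by an AI system. No computer algebra was used.

\end{document}
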